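\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PA}{\mathcal{P}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\title[Failure of Calder\'on-Zygmund estimates: a short proof]{A short proof of the failure of Calder\'on-Zygmund estimates for the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\neq 2$. Schikorra showed that for $r$ between $\max\{p-1,1\}$ and an explicit threshold there is no constant $\Lambda$ such that
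\[
 \int_{\B^2}|\nabla u|^r\leq \Lambda\int_{\B^2}|f|^{\frac{r}{p-1}}
\]
for all Lipschitz solutions of $\div(|\nabla u|^{p-2}\nabla u)=\div(f)$ that vanish on $\partial\B^2$. We give a short, self-contained proof, which also covers the threshold exponent itself. In place of a staircase laminate and convex integration it uses scaling and one map that is linear on each quadrant of the plane.
\end{abstract}

\maketitle

\section{Introduction}

For solutions of $\Delta u=\div(f)$ with zero boundary values in the unit ball $\B^n$, the $L^r$-norm of $f$ controls that of $\nabla u$ whenever $1<r<\infty$. Iwaniec \cite{I83} proposed a nonlinear counterpart of this Calder\'on-Zygmund estimate, which we state in the form considered in \cite{S24}.

\begin{conjecture}[Iwaniec]\label{conj}
Let $n\geq 2$, $p>1$ and $r>\max\{p-1,1\}$. If $u\in W^{1,r}_0\cap W^{1,p}_0(\B^n)$ and $f\in L^{\frac{r}{p-1}}\cap L^{p'}(\B^n,\R^n)$ are related by
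\begin{equation}\label{eq:pde}
 \div(|\nabla u|^{p-2}\nabla u)=\div(f)\quad\text{in }\B^n,
\end{equation}
then, with a constant depending only on $r$, $p$ and $n$,
\begin{equation}\label{eq:cz}
 \int_{\B^n}|\nabla u|^r\leq C_{r,p,n}\int_{\B^n}|f|^{\frac{r}{p-1}}.
\end{equation}
\end{conjecture}

Estimates of this type hold for $r\geq p$ and for $r$ slightly below $p$, see \cite{I83,DM93,IS94}. For smaller $r$, Colombo and Tione \cite{CT22} constructed very weak $p$-harmonic functions of infinite energy, contrary to a related conjecture of Iwaniec and Sbordone \cite{IS94}. Building on their work, Schikorra \cite{S24} disproved Conjecture~\ref{conj}. The exponents in both papers come from
\begin{equation}\label{eq:q}
 q(b):=\frac{b}{1+b}+\frac{p-1}{1+b^{p-1}},\qquad \bar q:=\sup_{b>0}q(b).
\end{equation}
The purpose of this note is to give a simpler proof of Schikorra's theorem.

\begin{theorem}\label{th:main}
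Let $1<p<\infty$, $p\neq2$. Then $\bar q>\max\{p-1,1\}$, and for all $r\in(\max\{p-1,1\},\bar q\,]$ and $\Lambda>0$ there are piecewise affine Lipschitz functions $u,v$ with compact support in $\B^2$ such that
\begin{equation}\label{eq:goal}
 \int_{\B^2}|\nabla u|^r>\Lambda\int_{\B^2}\left||\nabla u|^{p-2}\nabla u-\nabla^\perp v\right|^{\frac{r}{p-1}}.
\end{equation}
\end{theorem}

The field $\nabla^\perp v=(-\partial_2v,\partial_1v)$ is divergence free. Hence $u$ and the bounded field $f:=|\nabla u|^{p-2}\nabla u-\nabla^\perp v$ satisfy \eqref{eq:pde}, and \eqref{eq:goal} rules out \eqref{eq:cz}. The result of \cite{S24} is the range $r<\bar q$. Our argument includes $r=\bar q$ at no extra cost.

The proof in \cite{S24} builds a long staircase laminate, a device due to Faraco \cite{F03}, and estimates the product of its weights. It then realizes the laminate approximately as a gradient by a result of M\"uller and \v{S}ver\'ak \cite{MS03}, and absorbs the errors of this approximation. The later counterexamples for equations with linear growth \cite{V25,SV26} also rest on staircase laminates.

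Here we consider instead the supremum of the difference of the two sides of \eqref{eq:goal}, taken on a square with linear boundary values. Attaching two strips to the square gives one inequality for this supremum, \eqref{eq:key} below, and the theorem follows by using that inequality twice. Nothing is iterated, no result on laminates is needed, and the construction is the same for $p<2$ and $p>2$.

Several ingredients come from earlier work. The function $q$ and the use of diagonal matrices are due to \cite{CT22}, and three of the four gradients of our map are, up to scaling, the matrices of \cite{S24}. The supremum is, up to sign, Dacorogna's formula for the quasiconvex envelope \cite{D08}. Exploiting the homogeneity of this envelope to disprove an estimate is the method of Kirchheim--Kristensen \cite{KK16} and Faraco--Guerra \cite{FG20} for Ornstein's $L^1$ non-inequality. Laminates at a critical exponent appear in \cite{CFM05}, and laminates with infinitesimal steps in \cite{BSV13}. What this note adds is the reduction of Theorem~\ref{th:main} to the single inequality \eqref{eq:key}, applied with $q(b)=r$.

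\subsection*{Outline}
In Section~\ref{s:periodic} we define the supremum and check that it can be tested with periodic maps. In Section~\ref{s:construction} we construct the periodic map that gives \eqref{eq:key}. Theorem~\ref{th:main} is deduced in Section~\ref{s:proof}.

\section{Periodic test maps}\label{s:periodic}

Fix $p>1$ and $r,\Lambda>0$. For a matrix $X\in\R^{2\times2}$ with rows $\xi,\eta$ set
\[
 F(X):=|\xi|^r-\Lambda\left||\xi|^{p-2}\xi-\eta^\perp\right|^{\frac{r}{p-1}},\qquad \eta^\perp:=(-\eta_2,\eta_1).
\]
This function is continuous, $F(0)=0$, and \eqref{eq:goal} says that $\int_{\B^2} F(\nabla w)>0$ for $w=(u,v)$.

We call a map \emph{piecewise affine} if it is continuous and every closed rectangle in its domain can be divided into finitely many triangles on which it is affine. Sums, maxima and minima of piecewise affine functions are piecewise affine. Let $S:=(0,1)^2$, and let $\PA$ be the space of piecewise affine maps $\R^2\to\R^2$ that vanish outside $S$. For $A\in\R^{2\times2}$ define
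\[
 M(A):=\sup_{\varphi\in\PA}\int_SF(A+\nabla\varphi)\ \in\ [F(A),+\infty].
\]
Our aim is to show $M(0)>0$. The only tool is the standard fact that periodic maps may be used in place of $\varphi$.

\begin{lemma}\label{la:periodic}
Let $R\subset\R^2$ be a closed rectangle, and let $\psi:R\to\R^2$ be a piecewise affine map with equal values at corresponding points of opposite sides of $R$. Then for every $A\in\R^{2\times2}$,
\[
 M(A)\geq\frac1{|R|}\int_RF(A+\nabla\psi).
\]
\end{lemma}

\begin{proof}
Extend $\psi$ periodically to $\R^2$ and set $\psi_N(x):=\psi(Nx)/N$ for $N\geq 1$. Let $d(x)$ be the distance from $x$ to $\R^2\setminus S$, which is a piecewise affine function. Truncating each component, we obtain
\[
 \varphi_N:=\max\{-d,\min\{d,\psi_N\}\}\in\PA.
\]
The gradients of $\varphi_N$ and $\psi_N$ are bounded independently of $N$. The two maps agree where $d>\|\psi\|_\infty/N$, hence on all of $S$ except for a frame of area $O(1/N)$. Also, the period cells of $\psi_N$ that lie in $S$ cover $S$ up to area $O(1/N)$. Therefore
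\[
\begin{split}
 M(A)\geq\int_SF(A+\nabla\varphi_N)&=\int_SF(A+\nabla\psi_N)+O(1/N)\\
 &=\frac1{|R|}\int_RF(A+\nabla\psi)+O(1/N).
\end{split}
\]
Let $N\to\infty$.
\end{proof}

\section{Construction of a periodic map}\label{s:construction}

The construction depends on a parameter $b>0$, which will be chosen by means of the following lemma.

\begin{lemma}\label{la:q}
Let $p\neq2$. Then $\bar q>\max\{p-1,1\}$, and every number in $(\max\{p-1,1\},\bar q\,]$ equals $q(b)$ for some $b>0$.
\end{lemma}

\begin{proof}
The first claim is checked as in \cite{CT22,S24}. We have
\begin{align*}
 q(b)-(p-1)&=\frac{b}{1+b}-\frac{(p-1)b^{p-1}}{1+b^{p-1}}>0&&\text{if $p>2$ and $b$ is small,}\\
 q(b)-1&=\frac{p-1}{1+b^{p-1}}-\frac1{1+b}>0&&\text{if $p<2$ and $b$ is large.}
\end{align*}
The function $q$ is continuous, with limit $p-1$ at $0$ and limit $1$ at $\infty$. So its supremum is attained, and the intermediate value theorem gives the second claim.
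\end{proof}

For $b>0$ and $t\in[0,1]$ set
\[
 A_t:=\diag(tb,t^{p-1}),\qquad \alpha(t):=\frac{1+tb}{1+b},\qquad \beta(t):=\frac{t^{p-1}+b^{p-1}}{1+b^{p-1}},
\]
and let $K:=\Lambda(1+b^{p-1})^{\frac r{p-1}}$.

\begin{proposition}\label{pr:key}
For every $t\in[0,1)$, with $\alpha=\alpha(t)$ and $\beta=\beta(t)$,
\begin{equation}\label{eq:key}
 M(A_t)\geq\alpha\beta\,M(A_1)+(1-\alpha)\bigl(1-K(1-\beta)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Consider the map
\[
 W(x):=\bigl(g(x_1),h(x_2)\bigr),\qquad g(s):=\max\{bs,-s\},\quad h(s):=\max\{s,-b^{p-1}s\},
\]
on the rectangle
\[
 R:=I\times J,\qquad I:=[1-\tfrac1\alpha,1],\quad J:=[1-\tfrac1\beta,1].
\]
Since $\alpha,\beta\in(0,1)$, this rectangle is the square $\overline S$ with a strip attached on the left and another below. The mean of $g'$ over $I$ and the mean of $h'$ over $J$ are
\[
 \alpha b-(1-\alpha)=tb\qquad\text{and}\qquad\beta-(1-\beta)b^{p-1}=t^{p-1}.
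\]
Thus $g(s)-tbs$ has the same value at both ends of $I$, and $h(s)-t^{p-1}s$ has the same value at both ends of $J$.

Let $\varphi\in\PA$. It vanishes on $\partial R$, so Lemma~\ref{la:periodic} applies to $\psi(x):=W(x)-A_tx+\varphi(x)$ and gives
\[
 M(A_t)\geq\frac1{|R|}\int_RF(\nabla W+\nabla\varphi).
\]
The coordinate axes cut $R$ into four rectangles. The first is $S$, and $\varphi=0$ on the other three:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 \text{signs of }x_1,x_2&\text{fraction of }|R|&\nabla W&F(\nabla W+\nabla\varphi)\\ \hline
 +,+&\alpha\beta&\diag(b,1)&F(A_1+\nabla\varphi)\\
 -,+&(1-\alpha)\beta&\diag(-1,1)&1\\
 +,-&\alpha(1-\beta)&\diag(b,-b^{p-1})&b^r\\
 -,-&(1-\alpha)(1-\beta)&\diag(-1,-b^{p-1})&1-K
\end{array}
\]
The last column comes from $F(\diag(y,z))=|y|^r-\Lambda\bigl||y|^{p-2}y+z\bigr|^{\frac r{p-1}}$. We add the four contributions and drop the third, which is positive:
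\[
 M(A_t)\geq\alpha\beta\int_SF(A_1+\nabla\varphi)+(1-\alpha)\beta+(1-\alpha)(1-\beta)(1-K).
\]
Taking the supremum over $\varphi$ gives \eqref{eq:key}, whether or not $M(A_1)$ is finite.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

By Lemma~\ref{la:q} we have $\bar q>\max\{p-1,1\}$, and we can choose $b>0$ with $q(b)=r$.

For $t\in(0,1)$ let $D_t:=\diag(t,t^{p-1})$. Then $F(D_tX)=t^rF(X)$ for all $X$. Since $A_t=D_tA_1$ and $\varphi\mapsto D_t\varphi$ is a bijection of $\PA$, it follows that
\[
 M(A_t)=t^rM(A_1).
\]
Suppose that $M(A_1)$ is finite. Then \eqref{eq:key} can be rearranged, using $1-\alpha(t)=\frac{b(1-t)}{1+b}$, as
\[
 \frac{t^r-\alpha(t)\beta(t)}{1-t}\,M(A_1)\geq\frac b{1+b}\bigl(1-K(1-\beta(t))\bigr),\qquad 0<t<1.
\]
We have $\alpha(1)=\beta(1)=1$ and, by \eqref{eq:q}, $(\alpha\beta)'(1)=\alpha'(1)+\beta'(1)=q(b)$. Letting $t\to1$ we find
\begin{equation}\label{eq:limit}
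 \bigl(q(b)-r\bigr)M(A_1)\geq\frac b{1+b}.
\end{equation}
The left-hand side is zero, a contradiction. Hence $M(A_1)=+\infty$.

Now take $t=0$ in \eqref{eq:key}. Since $A_0=0$ and $\alpha(0)\beta(0)>0$, we obtain $M(0)=+\infty$. In particular $\int_SF(\nabla\varphi)>0$ for some $\varphi\in\PA$. The components $u,v$ of $x\mapsto\varphi(x_1+\frac12,x_2+\frac12)$ are piecewise affine, Lipschitz and supported in $[-\frac12,\frac12]^2\subset\B^2$, and they satisfy \eqref{eq:goal}. \qed

\begin{remark}
The argument does not decide whether \eqref{eq:cz} holds for all $r>\bar q$, a question raised in \cite{S24}, but it bounds the constant from below. Let $p\neq2$, $r>\bar q=q(b)$, and suppose that \eqref{eq:cz} holds for $n=2$ with constant $\Lambda$. Then $M(0)\leq0$, so $M(A_1)$ is finite by \eqref{eq:key} with $t=0$, and \eqref{eq:limit} follows as above. Since $M(A_1)\geq F(A_1)\geq-K$, we get $(r-\bar q)K\geq\frac{b}{1+b}$. That is, $\Lambda\geq c_p/(r-\bar q)$ with $c_p>0$ depending only on $p$.
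\end{remark}

\end{document}
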